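\documentclass[10pt,leqno]{article}
\usepackage[vmargin=2.7cm,hmargin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newtheorem*{ass}{Assumptions (A)}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\E{\mathbb E}\def\PP{\mathbb P}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\HH{\mathbb H}\def\U{\mathcal U}\def\T{\mathcal T}\def\K{\mathcal K}
\def\I{\mathscr I}\def\A{\mathscr A}\def\LL{\Lambda}\def\vv{\varepsilon}
\def\dd{\mathrm d}\def\e{\mathrm e}\def\ii{\mathrm i}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

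\title{\bf State-Independent Lieb--Robinson Bounds by Conservative Noise with Application to the Bose--Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By combining a Lyapunov estimate with a cluster expansion, a linear light cone, uniform in the initial state, is derived for lattice bosons with unbounded interactions under a fast growing on-site white noise. The evolution remains unitary, and the noise may be arbitrarily weak. As an application, the Bose--Hubbard model with the particle conserving noise $n_x^s\dot W_x$ is shown to have such a light cone if and only if $s\ge2$. In particular, white noise fluctuations of the interaction constant suffice, whereas under ordinary dephasing signals cross any distance in arbitrarily short time. For $s>2$ the Lieb--Robinson bound holds in operator norm for the random unitary dynamics itself, whose thermodynamic limit is almost surely an automorphism of the quasi-local algebra.
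\end{abstract}

\section{Introduction}

For a quantum lattice system with bounded finite range interactions, the Heisenberg evolution $\tau_t$ satisfies the Lieb--Robinson bound
\begin{equation}\label{LR}
\|[\tau_t(A),B]\|\le C\min\{|X|,|Y|\}\,\e^{vt-d(X,Y)}\|A\|\,\|B\|
\end{equation}
for observables $A$ and $B$ supported in $X$ and $Y$; see \cite{LR}, the review \cite{CLY}, and \cite{NVZ,Poulin} for open systems. Being an estimate in operator norm, \eqref{LR} limits the speed of signals in every initial state. The basic model of interacting lattice bosons, the Bose--Hubbard Hamiltonian
\begin{equation}\label{BH}
H_\LL=-J\sum_{\{x,y\}\subset\LL,\ x\sim y}(a_x^*a_y+a_y^*a_x)+\frac U2\sum_{x\in\LL}n_x(n_x-1),
\end{equation}
is outside this theory, since the hopping grows with the occupation numbers $n_x=a_x^*a_x$. Indeed, \eqref{LR} is false already for $U=0$, see \cite{LM}, and other bosonic chains carry exponentially accelerating signals \cite{EG}.

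Two remedies have been developed. One is to restrict the initial state, see for instance \cite{DLL,FLS,KS,SHOE,YL}. For general states of controlled density in dimension $D$, this gives a light cone of radius $t^D$ up to logarithms, which is optimal for time dependent couplings \cite{EL,KVS}. The other is to remove particles. Lemm and M\"obus \cite{LM} recently added $\ell$-photon loss with $\ell>2$ to \eqref{BH} and obtained an operator norm bound with an almost linear cone and the tail $\exp[-c\log^2(2+r/(1+t))]$ at distance $r$. There, the loss instantly depletes highly occupied sites. Apart from such dissipative models and special structures like perturbed harmonic lattices \cite{NRSS}, operator norm bounds have not been expected for bosons, see the introduction of \cite{EL}. To our knowledge, it has remained open whether the Bose--Hubbard dynamics can be given a state-independent light cone by an on-site noise which conserves particles, so that arbitrarily high densities persist forever.

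We answer this question for the stochastic Schr\"odinger equation
\begin{equation}\label{E}
\ii\,\dd\U_t=H_\LL(t)\,\U_t\,\dd t+\sqrt\gamma\sum_{x\in\LL}f(n_x)\,\U_t\circ\dd W_x(t),\qquad \U_0=I,
\end{equation}
where $\gamma>0$, $f$ is a real function and the $W_x$ are independent standard Brownian motions. Its solution is unitary, and its average is the dephasing dynamics
$\dot\rho=-\ii[H_\LL,\rho]-\frac\gamma2\sum_x[f(n_x),[f(n_x),\rho]]$. There are three obstacles.

\begin{enumerate}[label={\textbf{(\alph*)}}]
\item\label{da} No moment of $n_x$ is bounded uniformly in the initial state, at any time. So one cannot cut off the hopping and estimate the error by moments, as is done in \cite{EL,KVS,LM}.
\item\label{db} The noise is diagonal. In the interaction picture it changes the phases of the hopping amplitudes, but not their size. The gain must come from cancellations in time, and in the most natural case $f(n)\asymp n^2$ there is no power of $n$ to spare.
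\item\label{dc} The usual counterexample, a large pile of bosons leaking into the vacuum, does not locate the threshold. For $f(n)=n^s$, a pile of $N$ bosons formally leaks at a rate of order at most $N^{3-2s}$, which is small once $s>\frac32$.
\end{enumerate}

The paper has two aims.
\begin{itemize}
\item The first is a general criterion, Theorem \ref{T1}, under which \eqref{E} is well posed and has a linear light cone for all states. To deal with \ref{da} and \ref{db}, we use a Lyapunov function of the noise frequencies, rather than of the occupation numbers.
\item The second is to decide exactly which powers $f(n)=n^s$ give a light cone for \eqref{BH}. By Theorem \ref{T2}, the answer is $s\ge2$. For \ref{dc}, we send the signal as a phase wave on a uniform background of high density.
\end{itemize}

\subsection{A general framework}

Let $(\Gamma,d)$ be a metric space whose balls are finite, and let $\N=\{0,1,\dots\}$. For finite $\LL\subset\Gamma$, let $\HH_\LL=\ell^2(\N^\LL)$ with canonical basis $\{|n\>\}$, and let $\A_\LL$ be the algebra of all bounded operators on $\HH_\LL$. We embed $\A_X$ in $\A_\LL$ for $X\subset\LL$, and denote by $\A$ the norm completion of $\bigcup_\LL\A_\LL$. For a trace class operator $\sigma$ on $\HH_\LL$, we write $\|\sigma\|_1$ for the trace norm, $\tr_X\sigma$ for the partial trace over $X$, $\sigma|_X:=\tr_{\LL\setminus X}\sigma$, and $(\Ad\U)\sigma:=\U\sigma\U^*$.

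The interaction is indexed by a set $\I$. Each $\alpha\in\I$ carries a vector $0\ne k_\alpha\in\Z^\Gamma$ with finite support $Z_\alpha$, and a complex coefficient $c_\alpha(t,n)$. The coefficient is continuous in $t$, depends only on $(n_x)_{x\in Z_\alpha}$, and vanishes if $n+k_\alpha$ has a negative entry. On finite linear combinations of basis vectors, set
$$T_\alpha(t)|n\>=c_\alpha(t,n)|n+k_\alpha\>,\qquad h_\alpha=T_\alpha+T_\alpha^*,\qquad H_\LL(t)=\sum_{\alpha\in\I_\LL}h_\alpha(t)+\sum_{x\in\LL}V_x(t,n_x),$$
where $\I_\LL=\{\alpha:Z_\alpha\subset\LL\}$ and the $V_x$ are arbitrary real functions, continuous in $t$. Let $h_\alpha^N$ be the compression of $h_\alpha$ to $\{n:\ n_x\le N\text{ for }x\in Z_\alpha\}$, which is a bounded operator.

\begin{defn}
(1) Let $\Phi(t)=\sum_{x\in\LL}\{\sqrt\gamma f(n_x)W_x(t)+\int_0^tV_x(r,n_x)\dd r\}$. For a continuous family $g(t)$ of bounded operators, not necessarily self-adjoint, let
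$$\U_{r,t}[g]:=\e^{-\ii\Phi(t)}\,\widetilde\U_{r,t}\,\e^{\ii\Phi(r)},$$
where $\widetilde\U_{r,t}$ is the Dyson series solving $\ii\partial_t\widetilde\U_{r,t}=\e^{\ii\Phi(t)}g(t)\e^{-\ii\Phi(t)}\widetilde\U_{r,t}$ with $\widetilde\U_{r,r}=I$. This is the propagator of \eqref{E} with $g$ in place of $\sum h_\alpha$. It depends on the noise only through its increments on $[r,t]$.

(2) The solution $\U_t^\LL$ of \eqref{E} is the a.s.\ strong limit of $\U_t^{\LL,N}:=\U_{0,t}[\sum_{\alpha\in\I_\LL}h_\alpha^N]$ as $N\to\infty$, when this limit exists. We then put
$$\tau_t^\LL(A)=(\U_t^\LL)^*A\,\U_t^\LL,\qquad P_t^\LL A=\E\,\tau_t^\LL(A),\qquad A\in\A_\LL,$$
the expectation being taken in the weak sense.
\end{defn}

\begin{ass}\
\begin{enumerate}[label={$(A_\arabic*)$}]
\item\label{A1} There are $p,q,\nu\ge1$ such that $|Z_\alpha|\le p$, $|k_\alpha|_1\le q$ and $\operatorname{diam}Z_\alpha\le1$ for all $\alpha$, and each site lies in $Z_\alpha$ for at most $\nu$ indices $\alpha$.
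\item\label{A2} There are $J>0$ and $\theta\in[0,1/p]$ such that, whenever $n$ and $n+k_\alpha$ have nonnegative entries,
$$|c_\alpha(t,n)|\le J\prod_{x\in Z_\alpha}\big(1+|f(n_x+k_\alpha(x))-f(n_x)|\big)^\theta .$$
\item\label{A3} $\theta<1/p$, and there is $a>0$ such that $1+|f(j')-f(j)|\ge(1+j)^a$ for all $j\ne j'$ in $\N$.
\end{enumerate}
\end{ass}

\begin{thm}\label{T1}
Assume \ref{A1} and \ref{A2}, and let $\gamma>0$. There is a constant $C$, depending only on $p,q,\nu$ and, in {\bf(iii)}, on $a,\theta$, such that the following assertions hold with
$$v=C\Big(J+\frac{J^2}\gamma\Big),\qquad \vv_t(X,Y)=2\min\{|X|,|Y|\}\sqrt{vt}\;\e^{vt-d(X,Y)},$$
for all $t\ge0$, all finite $\LL\subset\Gamma$ and all disjoint nonempty $X,Y\subset\LL$.
\begin{enumerate}[label={\bf(\roman*)}]
\item The solution $\U_t^\LL$ exists and is a.s.\ unitary.
\item For every trace class operator $\sigma$ on $\HH_\LL$,
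\begin{equation}\label{M1}
\E\big\|\big\{(\Ad\U_t^\LL)\sigma-(\Ad\U_t^{\LL\setminus Y})\sigma\big\}\big|_X\big\|_1\le\vv_t(X,Y)\|\sigma\|_1 .
\end{equation}
Consequently, $\|[P_t^\LL A,B]\|\le2\vv_t(X,Y)\|A\|\|B\|$ for $A\in\A_X$ and $B\in\A_Y$, and $P_t^\LL A$ converges in norm as $\LL\uparrow\Gamma$.
\item If \ref{A3} holds as well, then, with suprema over the unit balls of $\A_X$ and $\A_Y$,
\begin{equation}\label{M2}
\E\sup_A\big\|\tau_t^\LL(A)-\tau_t^{\LL\setminus Y}(A)\big\|\le\vv_t(X,Y),\qquad
\E\sup_{A,B}\big\|[\tau_t^\LL(A),B]\big\|\le2\vv_t(X,Y).
\end{equation}
Moreover, let $\LL_j$ be the ball of radius $j$ around a fixed site. For each $t$, almost surely $\tau_t^{\LL_j}$ converges pointwise in norm to an automorphism of $\A$.
\end{enumerate}
\end{thm}

\begin{rem}
The proof has two steps.
\begin{description}
\item[Step 1: regular case.] For the truncated interaction we multiply each $h_\alpha^N$ by a complex number. The evolution is then no longer unitary, but the noise keeps its growth rate proportional to the volume, uniformly in $N$ (Lemma \ref{L1}). Cauchy's formula converts this into a convergent short time cluster expansion, which we iterate.
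\item[Step 2: general case.] The same growth bound controls the Dyson series and removes the truncation.
\end{description}
Absorbing an unbounded drift by the It\^o correction of a fast growing noise, in a Lyapunov inequality which is uniform along a regularization, is a technique from non-explosion theory; see \cite{Kh} for SDEs and \cite{RTW} for SPDEs. Short time cluster expansions are well known for bounded interactions, see e.g.\ \cite{WA}. The splitting into operators with a vanishing one-site partial trace, used in the iteration, is the one which defines the quantum Wasserstein distance of \cite{DMTL}. That dephasing slows down propagation was observed in \cite{BEO} for spin chains, and in \cite{PBGK}, perturbatively, for bosons.
\end{rem}

\subsection{The Bose--Hubbard model with conservative noise}

Let $\Gamma$ be a connected graph of bounded degree with its graph distance. We consider \eqref{E} with $H_\LL$ in \eqref{BH}, $J>0$ and $f(j)=j^s$, $s>0$. The particle number is conserved, so for every $s$ the equation is a direct sum of finite dimensional SDEs. The strength of a signal from $Y$ to $X$ is
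$$\mathcal S_t^\LL(X,Y):=\sup_{\rho,B}\ \E\big\|\big\{(\Ad\U_t^\LL)(\rho-B\rho B^*)\big\}\big|_X\big\|_1\in[0,2],$$
where $\rho$ runs over all density operators on $\HH_\LL$ and $B$ over all unitaries in $\A_Y$. The norm is inside the expectation, so the receiver is allowed to know the noise. The value $2$ means that one bit can be transmitted with arbitrarily small error.

\begin{thm}\label{T2}
Let $J,\gamma>0$, and let $\vv_t$ be as in Theorem \ref{T1}.
\begin{enumerate}[label={\bf(\roman*)}]
\item If $s\ge2$, then Theorem \ref{T1}{\bf(ii)} holds with $v$ independent of $U$, and $\mathcal S_t^\LL(X,Y)\le2\vv_t(X,Y)$. If $s>2$, then Theorem \ref{T1}{\bf(iii)} holds too.
\item If $s<2$ and $U\ne0$, then for every finite connected $\LL$ and all $x\ne y$ in $\LL$,
$$\limsup_{t\downarrow0}\mathcal S_t^\LL(\{x\},\{y\})=2 .$$
If in addition $s<\frac54$, then also
$$\limsup_{t\downarrow0}\ \sup_{A\in\A_{\{x\}},\,\|A\|\le1}\big\|[P_t^\LL A,(-1)^{n_y}]\big\|=2 .$$
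\end{enumerate}
\end{thm}

\begin{rem}
The noise here is different from the loss in \cite{LM}, and the conclusion is stronger in three respects. The cone is linear with an exponential tail, in every dimension; no particle is removed; and the estimate holds before averaging over the noise. Part {\bf(i)} remains true, with the same proof, for time dependent hopping amplitudes bounded by $J$ and for arbitrary on-site potentials.
\end{rem}

\begin{rem}
For $\mathcal S_t^\LL$ and $U\neq0$ the classification is complete. We do not decide whether \eqref{M2} holds at the endpoint $s=2$, nor whether the averaged dynamics $P_t^\LL$ has a light cone for some $s\in[\frac54,2)$.
\end{rem}

We end this section with two examples.

\begin{exa}[Fluctuating interaction]
Replace $U$ at site $x$ in \eqref{BH} by $U+\sqrt\gamma\dot W_x$, that is, take $f(j)=j(j-1)/2$. Since $1+f(j)-f(j-1)=j$, and the hopping amplitude is $J\sqrt{(n_x+1)n_y}$, condition \ref{A2} holds with $p=2$ and $\theta=\frac12$. So for every $\gamma>0$ and every initial state, signals travel at speed at most $C(J+J^2/\gamma)$. In contrast, fluctuations of the chemical potential give ordinary dephasing, $s=1$. By Theorem \ref{T2}{\bf(ii)} they impose no speed limit, however large $\gamma$ is.
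\end{exa}

\begin{exa}[Cubic squeezing]
Add $\sum_x\{(a_x^*)^3+a_x^3\}$ to \eqref{BH}. On a single site, the operator $(a^*)^3+a^3$ is not essentially self-adjoint on finite vectors \cite{GHS}. Its amplitude $\sqrt{(j+1)(j+2)(j+3)}$ is at most $\{1+(j+3)^4-j^4\}^{1/2}$. Hence \ref{A1} and \ref{A2} hold for $f(j)=j^4$ with $p=2$, $q=3$ and $\theta=\frac12$. For every $U$, including $U=0$, the noise thus gives both a canonical unitary evolution and a light cone.
\end{exa}

Section 2 treats the truncated interaction. Theorem \ref{T1} is deduced in Section 3, and Theorem \ref{T2} is proved in Section 4.

\section{Regular case: truncated interaction}

In this section $N$ is fixed and we write $h_\alpha$ for $h_\alpha^N$. Take $m=1$ for the proof of \eqref{M1}, and $m=\lceil a^{-1}(1/p-\theta)^{-1}\rceil$ when \ref{A3} is assumed. Set
\begin{equation}\label{const}
J'=2^q\nu J,\qquad \lambda=4J'\Big(1+\frac{16mJ'}\gamma\Big),\qquad C_0=48\e^2p^2\nu(5\e)^p,\qquad v=C_0^2\lambda .
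\end{equation}

\begin{prp}\label{P}
Assume \ref{A1} and \ref{A2}. For every $N$, the truncated propagators satisfy \eqref{M1} with $v$ in \eqref{const}. Under \ref{A3} they also satisfy the first inequality in \eqref{M2}.
\end{prp}

We need two lemmas. For $R\ge1$, call $g=\sum_{\alpha\in\I_\LL}g_\alpha$ \emph{$R$-admissible} if each $g_\alpha$ is obtained by multiplying the matrix entries of $h_\alpha$ by complex constants, and
$$|\<n'|g_\alpha(t)|n\>|\le RJ\prod_{x\in Z_\alpha}\big(1+|f(n'_x)-f(n_x)|\big)^{1/p}.$$

\begin{lem}\label{L1}
If $g$ is $R$-admissible, then for all $n,n'\in\N^\LL$ and $0\le r\le t$,
\begin{equation}\label{G}
\big\|\<n'|\,\U_{r,t}[g]\,|n\>\big\|_{L^{2m}(\PP)}\le2^{-|n'-n|_1}\,\e^{\lambda R^2|\LL|(t-r)} .
\end{equation}
\end{lem}

\begin{proof}
The vector $\psi_t=\U_{r,t}[g]|n\>$ stays in a fixed finite dimensional coordinate subspace, so all sums below are finite. For $\mathbf n=(n^1,\dots,n^{2m})\in(\N^\LL)^{2m}$, let
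$$M_t(\mathbf n)=\E\prod_{i=1}^m\psi_t(n^i)\overline{\psi_t(n^{m+i})},\qquad E_x(\mathbf n)=\sum_{i=1}^m\big\{f(n_x^i)-f(n_x^{m+i})\big\}.$$
A \emph{move} $\mathbf n\to\mathbf n'$ of type $\alpha$ replaces one component $n^i$ by $n^i\pm k_\alpha$. Its weight is $b=|\<n^i\pm k_\alpha|g_\alpha(t)|n^i\>|$. From a given $\mathbf n$ there are at most $4m$ moves of each type. By It\^o's formula, $M_t$ solves a linear ODE whose diagonal coefficients have real part $-\frac\gamma2\sum_xE_x^2$. Hence, for a.e.\ $t$,
\begin{equation}\label{ODE}
\frac{\dd}{\dd t}|M_t(\mathbf n')|\le-\frac\gamma2\sum_xE_x(\mathbf n')^2\,|M_t(\mathbf n')|+\sum_{\text{moves }\mathbf n\to\mathbf n'}b\,|M_t(\mathbf n)| .
\end{equation}
We use the Lyapunov function
$$\Psi(\mathbf n)=\prod_{x\in\LL}\Big(1+\frac{|E_x(\mathbf n)|}\kappa\Big)^{-1/p},\qquad \kappa=1+\frac{16m\nu RJ}\gamma .$$
Since $\kappa\ge1$, all real numbers $E,E'$ satisfy
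\begin{equation}\label{key}
(1+|E-E'|)\,\frac{\kappa+|E|}{\kappa+|E'|}\le\Big(1+\frac{|E|}\kappa\Big)(\kappa+|E|)\le2\kappa+\frac{2E^2}\kappa .
\end{equation}
A move of type $\alpha$ changes $E_x$ only for $x\in Z_\alpha$, and then $|E_x(\mathbf n')-E_x(\mathbf n)|=|f(n_x^i\pm k_\alpha(x))-f(n^i_x)|$. The right side of \eqref{key} is at least $1$, and $|Z_\alpha|\le p$. So admissibility gives
$$b\,\frac{\Psi(\mathbf n')}{\Psi(\mathbf n)}\le RJ\prod_{x\in Z_\alpha}\Big(2\kappa+\frac{2E_x(\mathbf n)^2}\kappa\Big)^{1/p}\le2RJ\Big(\kappa+\frac1\kappa\sum_{x\in Z_\alpha}E_x(\mathbf n)^2\Big).$$
Summing over the moves starting at $\mathbf n$, and using \ref{A1} and the choice of $\kappa$, we get
$$\sum_{\text{moves }\mathbf n\to\mathbf n'}b\,\frac{\Psi(\mathbf n')}{\Psi(\mathbf n)}\le8m\nu RJ\kappa|\LL|+\frac\gamma2\sum_xE_x(\mathbf n)^2 .$$
Together with \eqref{ODE}, this shows that $F(t)=\sum_{\mathbf n}\Psi(\mathbf n)|M_t(\mathbf n)|$ satisfies $F'\le8m\nu RJ\kappa|\LL|F$. Now $\Psi=1$ when all components of $\mathbf n$ coincide. Thus $F(r)=1$ and $\E|\psi_t(n')|^{2m}\le F(t)$, so that
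\begin{equation}\label{G0}
\|\psi_t(n')\|_{L^{2m}(\PP)}\le\exp\big[4\nu RJ(1+16m\nu RJ/\gamma)|\LL|(t-r)\big].
\end{equation}
Finally, let $D$ be the diagonal operator $D|j\>=2^{\sum_x j_x\operatorname{sgn}(n'_x-n_x)}|j\>$. It commutes with $\Phi$, the operator $DgD^{-1}$ is $2^qR$-admissible, and
$$\<n'|\,\U_{r,t}[DgD^{-1}]\,|n\>=2^{|n'-n|_1}\<n'|\,\U_{r,t}[g]\,|n\>.$$
Applying \eqref{G0} to $DgD^{-1}$ yields \eqref{G}.
\end{proof}

Next, fix a time interval $[r,r+\delta]$ with $0<v\delta\le1$, and let
$$R=(\lambda\delta)^{-1/2}\ge C_0,\qquad \eta=\frac{2(5\e)^p}R\le1 .$$
For $S\subset\I_\LL$, put $Z(S)=\bigcup_{\alpha\in S}Z_\alpha$, let $\U(S)=\U_{r,r+\delta}[\sum_{\alpha\in S}h_\alpha]$ on $\HH_\LL$, and define
$$u_S^\LL=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,\U(S'),\qquad w_S^\LL=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\Ad\U(S').$$
When $\LL=Z(S)$ we write $u_S$ and $w_S$, and let them act on larger volumes by tensoring with the identity. Note that $u_S^\LL$ is the tensor product of $u_S$ with a diagonal unitary on $\HH_{\LL\setminus Z(S)}$.

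\begin{lem}\label{L2}
For nonempty $S\subset\I_\LL$ and every trace class operator $\sigma$ on $\HH_\LL$,
$$\E\|w_S\sigma\|_1\le(3\eta)^{|S|}\|\sigma\|_1 .$$
Under \ref{A3}, moreover, $\E\sup_{\|\sigma\|_1\le1}\|w_S\sigma\|_1\le(3\eta)^{|S|}$.
\end{lem}

\begin{proof}
\textbf{(a)} We first work on $Z=Z(S)$, where $|Z|\le p|S|$. The operator $\U_{r,r+\delta}[\sum_{\alpha\in S}z_\alpha h_\alpha]$ is entire in $(z_\alpha)$. An entire function $F$ of one variable satisfies
$$F(1)-F(0)=\frac1{2\pi\ii}\oint_{|z|=R}\frac{F(z)}{z(z-1)}\,\dd z,$$
and the measure on the right has total variation at most $1/(R-1)\le2/R$. We use this in each variable and apply Lemma \ref{L1}, noting that $\lambda R^2\delta=1$. This gives
\begin{equation}\label{entry}
\big\|\<n+k|u_S|n\>\big\|_{L^{2m}(\PP)}\le2^{-|k|_1}(2\e^p/R)^{|S|},\qquad k\in\Z^Z .
\end{equation}
Write $u_S=\sum_ku_S^{(k)}$, where $u_S^{(k)}$ is the weighted shift by $k$ with these entries. It maps different basis vectors to orthogonal vectors, and $\sum_k2^{-|k|_1}=3^{|Z|}$. Hence Minkowski's inequality gives
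\begin{equation}\label{vec}
\big(\E\|u_S\psi\|^2\big)^{1/2}\le\eta^{|S|}\|\psi\|,\qquad \psi\in\HH_\LL .
\end{equation}
By M\"obius inversion, $\U(S')=\sum_{S_1\subset S'}u^Z_{S_1}$ on $\HH_Z$. Therefore
\begin{equation}\label{wu}
w_S\sigma=\sum_{S_1\cup S_2=S}u_{S_1}^Z\,\sigma\,(u_{S_2}^Z)^* .
\end{equation}
This sum has $3^{|S|}$ terms, $|S_1|+|S_2|\ge|S|$, and $u^Z_\emptyset$ is unitary. The first assertion follows from \eqref{vec}, the singular value decomposition of $\sigma$ and the Cauchy--Schwarz inequality.

\textbf{(b)} Assume \ref{A3}. Fix $n\in\N^Z$ and put $\varrho_x=(1+n_x)^{a(1/p-\theta)}\ge1$. For $\zeta\in\mathbb C^Z$, multiply each entry $\<j'|h_\alpha|j\>$ by $\prod_{x\in Z_\alpha:\,j_x=n_x}\zeta_x$. Call the resulting operators $h_\alpha^\zeta$, and define $u_S^\zeta$ from them. By \ref{A2} and \ref{A3}, $\sum_{\alpha\in S}z_\alpha h_\alpha^\zeta$ is $R$-admissible when $|z_\alpha|\le R$ and $|\zeta_x|\le\varrho_x$. So for these $\zeta$ the entire function $G(\zeta)=\<n+k|u_S^\zeta|n\>$ obeys the bound \eqref{entry}.

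Suppose that $\zeta_x=0$ for some $x\in Z$, and choose $\alpha\in S$ with $x\in Z_\alpha$. The span of $\{|j\>:j_x=n_x\}$ is invariant under all the terms, and $h_\alpha^\zeta$ vanishes on it. Thus the evolution of $|n\>$ does not depend on whether $\alpha$ is present, and $G(\zeta)=0$. Hence $G(\zeta)/\prod_x\zeta_x$ is entire. The $2m$-th power of its modulus at $(1,\dots,1)$ is at most its Poisson average over the torus $\{|\zeta_x|=\varrho_x\}$. Taking expectations, we improve \eqref{entry} to
$$\big\|\<n+k|u_S|n\>\big\|_{L^{2m}(\PP)}\le2^{-|k|_1}(2\e^p/R)^{|S|}\prod_{x\in Z}\varrho_x^{-1}.$$
By the choice of $m$, $\varrho_x^{-2m}\le(1+n_x)^{-2}$, whose sum over $n_x$ is less than $2$. Since $\|u_S^{(k)}\|^{2m}\le\sum_n|\<n+k|u_S|n\>|^{2m}$, we arrive at
$$\big(\E\|u_S\|^{2m}\big)^{1/(2m)}\le(3\sqrt2)^{|Z|}(2\e^p/R)^{|S|}\le\eta^{|S|}.$$
The second assertion now follows from \eqref{wu}.
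\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
\textbf{(a) One time step.} Call $S$ connected if it is connected in the graph which joins $\alpha$ and $\alpha'$ when $Z_\alpha\cap Z_{\alpha'}\ne\emptyset$. On $\HH_\LL$, let
$$\T=\Ad\U(\I_\LL),\qquad \T^y=\Ad\U(\I_{\LL\setminus\{y\}}),\quad y\in\LL.$$
Since $\T^y$ factorizes between $y$ and the other sites, it preserves both the trace norm and the property $\tr_y\sigma=0$.

By M\"obius inversion, $\T-\T^y$ is the sum of $w_{S'}^\LL$ over all $S'\subset\I_\LL$ with $y\in Z(S')$. Each such $S'$ is uniquely a union $S\cup S''$, where $S$ is connected, $y\in Z(S)$ and $S''\subset\I_{\LL\setminus Z(S)}$. For this splitting, $w_{S'}^\LL=w_S\otimes w_{S''}^{\LL\setminus Z(S)}$. Summing over $S''$ gives
\begin{equation}\label{exp}
\T-\T^y=\sum_{S\subset\I_\LL\text{ connected},\ y\in Z(S)}w_S\otimes\Ad\U^{\LL\setminus Z(S)}_{r,r+\delta},
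\end{equation}
where $\U^{\LL\setminus Z(S)}_{r,r+\delta}$ is the unitary truncated propagator of the volume $\LL\setminus Z(S)$.

Unitary conjugations preserve the trace, so $\tr_{Z(S)}$ annihilates the range of the term $S$ in \eqref{exp}. Let $\mathcal R_x\sigma=|0\>\<0|_x\otimes\tr_x\sigma$. If $Z(S)=\{x_1,\dots,x_j\}$ and $\tr_{Z(S)}\sigma=0$, then
$$\sigma=\sum_{i=1}^j(I-\mathcal R_{x_i})\mathcal R_{x_{i-1}}\cdots\mathcal R_{x_1}\sigma .$$
The $i$-th summand is annihilated by $\tr_{x_i}$ and has norm at most $2\|\sigma\|_1$. Applying this to every term of \eqref{exp} and using Lemma \ref{L2}, we obtain random linear maps $\K^{xy}$ such that
\begin{equation}\label{step}
\T=\T^y+\sum_{x\in\LL}\K^{xy},\qquad \tr_x\K^{xy}\sigma=0,\qquad \E\|\K^{xy}\sigma\|_1\le K(x,y)\|\sigma\|_1,
\end{equation}
where
$$K(x,y):=2\sum_{S\subset\I\text{ finite, connected},\ x,y\in Z(S)}(3\eta)^{|S|},\qquad x,y\in\Gamma.$$
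This kernel is symmetric and does not depend on $\LL$ or $N$.

In a graph of degree at most $p\nu$, a given vertex lies in at most $(\e p\nu)^{j-1}$ connected sets of size $j$, see \cite{BCKL}. So at most $(\e p\nu)^j$ connected sets $S$ of size $j$ have $y\in Z(S)$. For each of them, $Z(S)$ has at most $pj$ points, all within distance $j$ of $y$. With $b_0:=3\e^2p\nu\eta=\sqrt{v\delta}/(8p)\le\frac18$, it follows that
\begin{equation}\label{Kb}
\sup_y\sum_x\e^{d(x,y)}K(x,y)\le2p\sum_{j\ge1}jb_0^j\le8pb_0=\sqrt{v\delta}.
\end{equation}

\textbf{(b) Iteration.} Let $t>0$, and divide $[0,t]$ into $L=\lceil vt\rceil$ intervals of length $\delta=t/L$. Denote by $\T_l,\T_l^y,\K_l^{xy}$ the above maps for the $l$-th interval. They are independent for different $l$. Fix $y\in\LL\setminus X$ and $\sigma$, and define $\sigma_x^0=0$ and
$$\sigma_x^l=\T_l^x\sigma_x^{l-1}+\sum_{z\in\LL}\K_l^{xz}\sigma_z^{l-1}+\K_l^{xy}\,\T_{l-1}^y\cdots\T_1^y\sigma .$$
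By \eqref{step}, independence and induction on $l$,
$$\T_l\cdots\T_1\sigma-\T_l^y\cdots\T_1^y\sigma=\sum_{x\in\LL}\sigma_x^l,\qquad\tr_x\sigma_x^l=0,\qquad\E\|\sigma_x^l\|_1\le K_l(x,y)\|\sigma\|_1,$$
where $K_l=(I+K)^l-I$. The restriction to $X$ kills every $\sigma_x^L$ with $x\notin X$. Moreover, $\T_L^y\cdots\T_1^y$ differs from $\Ad\U_t^{\LL\setminus\{y\},N}$ only by a unitary acting at $y$, which does not affect the restriction to $X$. So removing the site $y$ changes this restriction by at most $\sum_{x\in X}K_L(x,y)\|\sigma\|_1$ in expected trace norm.

We remove the sites of $Y$ one at a time, tracing out those already removed. The left side of \eqref{M1} is then at most $\sum_{x\in X,y\in Y}K_L(x,y)\|\sigma\|_1$. The weighted norm in \eqref{Kb} is submultiplicative, whence
$$\sup_y\sum_x\e^{d(x,y)}K_L(x,y)\le\big(1+\sqrt{vt/L}\big)^L-1\le2\sqrt{vt}\,\e^{vt}.$$
Indeed, the middle term equals $\sqrt{vt}$ if $vt\le1$, and is at most $2^{vt+1}$ otherwise. As $K_L$ is symmetric, \eqref{M1} follows.

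Under \ref{A3}, Lemma \ref{L2} gives $\E\|\K^{xy}\|\le K(x,y)$ for the norm of $\K^{xy}$ as a map on the trace class. The same induction then bounds the expected norm of the map $\sigma\mapsto\sigma_x^l$. So \eqref{M1} holds with the supremum over $\|\sigma\|_1\le1$ inside the expectation. By duality, this is the first inequality in \eqref{M2}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of {\bf(i)}]
Expand $\U_{0,t}[z\sum_\alpha h_\alpha^N]=\sum_{j\ge0}z^jD_j^N$, where $D_j^N$ is the $j$-th Dyson term. Lemma \ref{L1} on the circle $|z|=2$ and Cauchy's estimate give
$$\big(\E\|D_j^N|n\>\|^2\big)^{1/2}\le2^{-j}\,(3\e^{4\lambda t})^{|\LL|}.$$
The vector $D_j^N|n\>$ does not depend on $N$ once $N\ge\max_xn_x+qj$. Hence
$$\E\big\|(\U_t^{\LL,N+1}-\U_t^{\LL,N})|n\>\big\|\le c\,2^{-N/q}$$
with $c$ independent of $N$. So almost surely the unitaries $\U_t^{\LL,N}$ converge on every basis vector, and therefore strongly.

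The adjoint $(\U_t^{\LL,N})^*$ is the truncated propagator on $[0,t]$ for the data $-h_\alpha(t-\cdot)$, $-V_x(t-\cdot,\cdot)$ and the Brownian motions $W_x(t-\cdot)-W_x(t)$. These data satisfy the same assumptions. Thus the adjoints converge strongly too, and $\U_t^\LL$ is unitary.
\end{proof}

\begin{proof}[Proof of {\bf(ii)}]
By {\bf(i)}, $(\Ad\U_t^{\LL,N})\sigma\to(\Ad\U_t^\LL)\sigma$ a.s.\ in trace norm, and likewise for $\LL\setminus Y$. So \eqref{M1} follows from Proposition \ref{P} and dominated convergence. By duality,
$$\|P_t^\LL A-P_t^{\LL\setminus Y}A\|\le\vv_t(X,Y)\|A\|,\qquad A\in\A_X.$$
Since $P_t^{\LL\setminus Y}A$ commutes with $\A_Y$, this gives the commutator bound. Applied to $X\subset\LL\subset\LL'$ with $Y=\LL'\setminus\LL$, it shows that $P_t^\LL A$ is Cauchy as $\LL\uparrow\Gamma$.
\end{proof}

\begin{proof}[Proof of {\bf(iii)}]
The operator norm is lower semicontinuous under strong convergence. So Proposition \ref{P} and Fatou's lemma give the first inequality in \eqref{M2}, and the second follows as above. For each finite $X$, the numbers $\vv_t(X,\LL_{j+1}\setminus\LL_j)$ decay exponentially in $j$. There are countably many such $X$, so almost surely $\tau_t^{\LL_j}(A)$ converges in norm for all local $A$, and hence for all $A\in\A$. By the time reversal used in {\bf(i)}, the inverse automorphisms converge in the same sense. As all these maps are isometric $*$-homomorphisms, the two limits are mutually inverse automorphisms.
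\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of {\bf(i)}]
To each edge $\{x,y\}$, with an arbitrary orientation, attach $k_\alpha=1_{\{x\}}-1_{\{y\}}$ and $c_\alpha=-J\sqrt{(n_x+1)n_y}$. Then \ref{A1} holds with $p=q=2$. For $s\ge2$ and $j\ge1$ we have $j^s-(j-1)^s\ge j^{s-1}$. So \ref{A2} holds with $\theta=1/(2s-2)\le\frac12$, and for $s>2$ condition \ref{A3} holds with $a=1$. The truncation has no effect on states with at most $N$ particles, so $\U_t^\LL$ is the direct sum of the finite dimensional solutions. Finally, $\{(\Ad\U_t^{\LL\setminus Y})(\rho-B\rho B^*)\}|_X=0$ for unitary $B\in\A_Y$, and \eqref{M1} gives $\mathcal S_t^\LL\le2\vv_t$.
\end{proof}

From now on, let $0<s<2$ and $U\ne0$, and fix $\LL,x,y$ as in {\bf(ii)}. Let $\ell(z)$ be the distance from $z$ to $y$ within $\LL$, and put $L=\ell(x)\ge1$. Constants may depend on $\LL,J,U,\gamma$ and $s$. We will put about $N$ bosons on each site. For $\delta\in(0,1)$, set
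$$\omega=\sqrt\gamma\,sN^{s-1},\qquad
T=\begin{cases}(\delta\omega/N)^{2/3},&s>5/4,\\ (\delta/N)^{1/2},&s\le5/4,\end{cases}\qquad K=\frac\delta T .$$
Here $T$ is the transmission time and $K$ is the size of the density wave. In both cases, as $N\to\infty$,
\begin{equation}\label{sc}
T\to0,\qquad K\to\infty,\qquad TN^{2s-4}K^4=\delta^4N^{2s-4}T^{-3}\le C\delta^2 .
\end{equation}
For adjacent $z,z'\in\LL$, define
\begin{equation}\label{beta}
\beta_{zz'}(u)=\frac NK\int_0^{Tu}\e^{\ii\omega(W_z(t)-W_{z'}(t))}\,\dd t,\qquad u\in[0,1],
\end{equation}
and let $\|\beta\|$ be the maximum of $|\beta_{zz'}(u)|$ over all edges and all $u$. Starting from $\Theta_y\equiv1$, define by induction on $\ell(z)$
$$I_z(u)=\sum_{z'\sim z,\ \ell(z')=\ell(z)-1}\int_0^u\Theta_{z'}\,\dd\re\beta_{zz'},\qquad\Theta_z(u)=\int_0^uI_z(r)\,\dd r .$$
Integration by parts shows that $I_x(1)$ is a continuous functional of $\re\beta$ in the uniform norm. The next two lemmas say that this functional is not small, and that it is the leading term of a classical signal.

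\begin{lem}\label{L3}
For every $\epsilon>0$ there are $M,c>0$ such that, for all sufficiently small $\delta$, the event
$$\Omega_0=\{\|\beta\|<M,\ |I_x(1)|>c\}$$
satisfies $\liminf_{N\to\infty}\PP(\Omega_0)\ge1-\epsilon$. If $s<\frac54$, then $\beta_{zz'}(u)\to u$ uniformly, in probability, and one may choose $M,c$ so that $\PP(\Omega_0)\to1$.
\end{lem}

\begin{proof}
Let $\mu=\omega\sqrt T$ and $B_{zz'}=W_z-W_{z'}$. If $s\le\frac54$, then by Brownian scaling $\beta$ has the law of the family $\int_0^u\e^{\ii\mu B_{zz'}}\dd r$, and $\mu=\sqrt\gamma s\delta^{1/4}N^{s-5/4}$. As $\mu\to0$, this family converges in probability to the path $u$, for which $I_x(1)>0$. The assertions follow in this case.

If $s>\frac54$, then $\mu\to\infty$ and $\beta$ has the law of the family
\begin{equation}\label{ito}
\mu\int_0^u\e^{\ii\mu B_{zz'}}\dd r=\ii\int_0^u\e^{\ii\mu B_{zz'}}\dd B_{zz'}-\frac{\e^{\ii\mu B_{zz'}(u)}-1}\mu ,
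\end{equation}
the identity being It\^o's formula. By Doob's inequality, $\E\|\beta\|^2$ is bounded uniformly for $\mu\ge1$. Up to $O(1/\mu)$, the real part of \eqref{ito} is the martingale $-\int_0^u\sin(\mu B_{zz'})\dd B_{zz'}$. The same identity shows that $\int_0^u\e^{\ii\mu B}\dd r\to0$ in $L^2(\PP)$ for every Brownian motion $B$ of nonzero variance. We apply this to $2B_{zz'}$, and to the sums and differences belonging to two distinct edges. It follows that the brackets of these martingales converge to $u$, and their mutual brackets to $0$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the $\re\beta_{zz'}$ converge jointly in law to independent standard Brownian motions, one for each edge.

Consider $I_z$ for this limit. Given the Brownian motions on the edges inside $\{\ell<\ell(z)\}$, the variable $I_z(1)$ is Gaussian with variance $\sum_{z'}\int_0^1\Theta_{z'}^2$. By induction on $\ell(z)$, almost surely $I_z(1)\ne0$ and $\Theta_z\not\equiv0$. The continuous mapping theorem finishes the proof.
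\end{proof}

Now let $\beta$ be any Lipschitz family with $\beta(0)=0$, $\beta_{z'z}=\overline{\beta_{zz'}}$ and $\|\beta\|\le M$. On $\mathbb T^\LL=(\R/2\pi\Z)^\LL$, consider the real function
$$Q(u,\phi)=-J\sum_{(z,z'):\,z\sim z'}\beta_{zz'}(u)\,\e^{\ii(\phi_z-\phi_{z'})},$$
the sum being over ordered pairs, and the Hamiltonian system
\begin{equation}\label{ham}
\dot\phi=U\delta\,\xi,\qquad\dot\xi=-(\nabla\partial_uQ)(u,\phi),\qquad\phi(0)=\varphi,\quad\xi(0)=0 .
\end{equation}
In terms of $\tilde\xi=\xi+\nabla Q(u,\phi)$, it reads
$$\dot\phi=U\delta(\tilde\xi-\nabla Q),\qquad \dot{\tilde\xi}=U\delta\,\nabla^2Q\,(\tilde\xi-\nabla Q),$$
which involves $\beta$ but not $\dot\beta$. So the solution depends continuously on $\beta$ in the uniform norm. Moreover, for $\delta\le\delta_0(M)$ and $u\le1$, as functions of $\varphi$,
\begin{equation}\label{flow}
\|\phi(u;\cdot)-\mathrm{id}\|_{C^6}\le C_M\delta,\qquad\|\xi(u;\cdot)\|_{C^6}\le C_M,
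\end{equation}
and $\phi(u;\cdot)$ is a diffeomorphism of $\mathbb T^\LL$. Let $(\phi^\pm,\xi^\pm)$ be the solutions, lifted to $\R^\LL$, which start from $\varphi^\pm=\pm\frac\pi21_{\{y\}}$.

\begin{lem}\label{L4}
For $\delta\le\delta_0(M)$,
$$\big|\xi_x^+(1)-\xi_x^-(1)-4J(2JU\delta)^{L-1}I_x(1)\big|\le C_M\delta^L .$$
\end{lem}

\begin{proof}
Put $D_z=\phi_z^+-\phi_z^-$ and $F_{zz'}=\e^{\ii(\phi_z^+-\phi_{z'}^+)}-\e^{\ii(\phi_z^--\phi_{z'}^-)}$. By \eqref{ham},
\begin{equation}\label{diff}
\xi_z^+(u)-\xi_z^-(u)=-2J\sum_{z'\sim z}\im\int_0^uF_{zz'}\,\dd\beta_{zz'},\qquad\dot D_z=U\delta(\xi_z^+-\xi_z^-).
\end{equation}
Integration by parts gives $|\int_0^uF\,\dd\beta_{zz'}|\le C_M\|F\|_{C^1}$, the norm being taken in the time variable. Also $\|F_{zz'}\|_{C^1}\le C_M(\|D_z\|_{C^1}+\|D_{z'}\|_{C^1})$. For $z\ne y$ we have $D_z(0)=0$, and therefore
$$\|D_z\|_{C^1}\le C_M\delta\max_{z'=z\text{ or }z'\sim z}\|D_{z'}\|_{C^1}.$$
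Iterating this from $\max_z\|D_z\|_{C^1}\le C_M$, we get $\|D_z\|_{C^1}\le C_M\delta^{\ell(z)}$.

Let $\ell(z)=j\ge1$ and $z'\sim z$. Since $\phi^\pm-\varphi^\pm=O(\delta)$ in $C^1$, we have, with errors in $C^1$,
$$F_{zz'}=\begin{cases}O(\delta^j),&\ell(z')\ge j,\\ -2\ii+O(\delta),&z'=y,\\ -\ii D_{z'}+O(\delta^j),&\ell(z')=j-1\ge1.\end{cases}$$
Inserting this into \eqref{diff}, we find by induction on $j$ that
$$\xi_z^+-\xi_z^-=4J(2JU\delta)^{j-1}I_z+O(\delta^j)\ \text{ in }C^0,\qquad D_z=2(2JU\delta)^j\Theta_z+O(\delta^{j+1})\ \text{ in }C^1.$$
The case $z=x$ is the claim.
\end{proof}

\begin{proof}[Proof of {\bf(ii)}]
Fix $\epsilon>0$, take $M$ and $c$ from Lemma \ref{L3}, and let $\delta$ be small. The symbol $o(1)$ refers to $N\to\infty$ with $\delta$ fixed.

\textbf{(a) Phase representation.} Embed $\HH_\LL$ in $L^2(\mathbb T^\LL)$, with normalized measure, by sending $|n\>$ to $\e^{\ii k\cdot\phi}$, where $k_z=n_z-N$. Then $k_z=-\ii\partial_{\phi_z}$. We extend the hopping operators to the whole space by
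$$a_z^*a_{z'}=\e^{\ii(\phi_z-\phi_{z'})}\sqrt{(N+k_z+1)_+(N+k_{z'})_+}\,.$$
A geometric mean lies between its two arguments, so
\begin{equation}\label{amp}
\big\|(a_z^*a_{z'}-N\e^{\ii(\phi_z-\phi_{z'})})\chi\big\|\le\|(1+|k|)\chi\| .
\end{equation}
Let $g(j)=\sqrt\gamma\{(N+j)^s-N^s\}-\omega j$ for $j\ge-N$, and $g(j)=0$ otherwise. Then
\begin{equation}\label{gb}
|g(j)|\le CN^{s-2}j^2,\qquad j\in\Z .
\end{equation}
This follows from Taylor's formula for $|j|\le N/2$. For $|j|>N/2$ it holds term by term, because $s<2$.

The interaction in \eqref{BH} equals $\frac U2|k|^2$ plus a function of the conserved particle number. We remove this function, and the part $\sqrt\gamma N^s+\omega k_z$ of each noise coefficient, by a random diagonal unitary. This does not change the distribution of $n_x$, and turns \eqref{E} into
\begin{equation}\label{rot}
\ii\,\dd\psi=\Big\{\frac U2|k|^2-J\sum_{(z,z'):\,z\sim z'}\e^{\ii\omega(W_z-W_{z'})}a_z^*a_{z'}\Big\}\psi\,\dd t+\sum_zg(k_z)\psi\circ\dd W_z .
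\end{equation}
Take a smooth function $b_0$ of unit $L^2$ norm, supported in the ball of radius $\delta^L$ around $0$, and put $b_0^\pm=b_0(\cdot-\varphi^\pm)$. Let $\psi^\pm$ solve \eqref{rot}, starting from the normalized projections of $b_0^\pm$ onto $\HH_\LL$. Then $\|\psi^\pm(0)-b_0^\pm\|=o(1)$. Since $b_0^-=\e^{\ii\pi k_y}b_0^+$, the vector $\psi^-(0)$ equals $B\psi^+(0)$ up to a sign, where $B=(-1)^{n_y}$.

\textbf{(b) WKB approximation.} Let $\beta$ be given by \eqref{beta}, and let $\zeta=1\wedge\inf\{u:\max_{z\sim z'}|\beta_{zz'}(u)|\ge M\}$. By \eqref{flow}, the method of characteristics provides on $[0,\zeta]$ adapted solutions of
\begin{align*}
&\partial_uS+\tfrac12U\delta|\nabla S|^2+\partial_uQ=0,&&S(0)=0,\\
&\partial_ub^\pm+U\delta\big(\nabla S\cdot\nabla b^\pm+\tfrac12b^\pm\Delta S\big)=0,&&b^\pm(0)=b_0^\pm .
\end{align*}
They satisfy
$$\nabla S(u,\phi(u;\varphi))=\xi(u;\varphi),\qquad b^\pm(u,\phi(u;\varphi))=b_0^\pm(\varphi)\{\det\partial_\varphi\phi(u;\varphi)\}^{-1/2}.$$
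In particular, $\|\nabla S\|_{C^4}\le C_M$, $\|b^\pm\|_{C^4}\le C_{M,\delta}$ and $\|b^\pm\|_{L^2}=1$. Put $\chi^\pm=b^\pm\e^{\ii KS}$. Then, uniformly on $[0,\zeta]$ and in the noise,
\begin{equation}\label{mom}
\big\||k|^j\chi^\pm\big\|\le(C_M+o(1))K^j,\qquad 1\le j\le4 .
\end{equation}
Since $TK=\delta$, a direct computation gives
\begin{equation}\label{res}
\ii\partial_u\chi^\pm=\Big\{\frac{UT}2|k|^2+K\partial_uQ\Big\}\chi^\pm+\frac{UT}2(\Delta b^\pm)\e^{\ii KS}.
\end{equation}
By \eqref{beta}, $K\partial_uQ$ is $T$ times the hopping term of \eqref{rot} at time $Tu$, with $a_z^*a_{z'}$ replaced by $N\e^{\ii(\phi_z-\phi_{z'})}$.

We apply It\^o's formula to $\<\chi^\pm(u),\psi^\pm(Tu)\>$ and move all operators onto the smooth function $\chi^\pm$. This is justified on finitely many particle number sectors, and then in general by dominated convergence. The Hamiltonians in \eqref{rot} and \eqref{res} cancel up to the error \eqref{amp}, and the It\^o correction is $-\frac T2\sum_z\<g(k_z)^2\chi^\pm,\psi^\pm\>\dd u$. Both vectors have unit norm. So \eqref{gb}, \eqref{mom} and \eqref{sc} yield
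\begin{equation}\label{err}
\begin{split}
\E\|\psi^\pm(T\zeta)-\chi^\pm(\zeta)\|^2&\le o(1)+CT\,\E\sup_{u\le\zeta}\Big\{\|\Delta b^\pm\|+\|(1+|k|)\chi^\pm\|+N^{2s-4}\big\||k|^4\chi^\pm\big\|\Big\}\\
&\le C_M\delta+o(1).
\end{split}
\end{equation}

\textbf{(c) Reading the signal.} On $\Omega_0$ we have $\zeta=1$. By \eqref{flow}, $|\partial_{\phi_x}S(1,\cdot)-\xi_x^\pm(1)|\le C_M\delta^L$ on the support of $b^\pm(1,\cdot)$. Therefore
\begin{equation}\label{conc}
\big\|\big(k_x/K-\xi_x^\pm(1)\big)\chi^\pm(1)\big\|\le C_M\delta^L+o(1).
\end{equation}
On the other hand, Lemma \ref{L4} gives $|\xi_x^+(1)-\xi_x^-(1)|\ge c'\delta^{L-1}$ on $\Omega_0$ for small $\delta$, with $c'>0$ independent of $\delta$ and $N$. Let $\Pi$ be the spectral projection of $k_x/K$ onto the values closer to $\xi_x^+(1)$ than to $\xi_x^-(1)$. By \eqref{conc} and Chebyshev's inequality,
$$\|(I-\Pi)\chi^+(1)\|+\|\Pi\chi^-(1)\|\le C_\epsilon\delta+o(1)\quad\text{on }\Omega_0.$$
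The observable $A=2\Pi-I$ is a function of $n_x$, and $\|A\|\le1$. By \eqref{err},
\begin{equation}\label{fin}
\begin{split}
&\E\big[1_{\Omega_0}\big\{\<\psi^+(T),A\psi^+(T)\>-\<\psi^-(T),A\psi^-(T)\>\big\}\big]\\
&\quad=2\E\big[1_{\Omega_0}\big\{1-\|(I-\Pi)\psi^+(T)\|^2-\|\Pi\psi^-(T)\|^2\big\}\big]\ge2\PP(\Omega_0)-C_\epsilon\delta-o(1).
\end{split}
\end{equation}
Taking $\rho=|\psi^+(0)\>\<\psi^+(0)|$ and $B=(-1)^{n_y}$, we see that the left side is at most $\mathcal S_T^\LL(\{x\},\{y\})$. We let $N\to\infty$, so that $T\to0$, then $\delta\to0$, and finally $\epsilon\to0$. This proves the first assertion.

Now let $s<\frac54$. By Lemma \ref{L3} and the continuous dependence of \eqref{ham} on $\beta$, the variables $\xi_x^\pm(1)$ converge in probability to the deterministic values belonging to $\beta_{zz'}(u)=u$. We define $\Pi$ by these values, and intersect $\Omega_0$ with the event that both $\xi_x^\pm(1)$ are within $\delta^L$ of their limits. Then $\PP(\Omega_0)\to1$, the estimate \eqref{conc} holds with the limiting values, and \eqref{fin} holds with a deterministic $A$. Hence
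$$\|[P_T^\LL A,B]\|=\|P_T^\LL A-B^*(P_T^\LL A)B\|\ge2-C\delta-o(1).$$
Letting $N\to\infty$ and then $\delta\to0$ proves the second assertion.
\end{proof}

\end{document}
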